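\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathbb M}
\newcommand{\Lap}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ux}{\underline{x}}
\newcommand{\ua}{\underline{a}}
\newcommand{\deq}{\stackrel{\mathrm d}{=}}
\DeclareMathOperator{\Av}{Av}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Palm distributions of shifted superpositions\\ characterize independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Palm distributions of a superposition of independent point processes are mixtures built from the Palm distributions of its components. We strengthen this representation to a characterization of independence. Jointly stationary point processes with finite intensities, of which at most one is non-ergodic, are mutually independent if and only if the representation holds under all sufficiently small relative shifts. No mixing or higher moments are required. More generally, given the ergodic marginals, the Palm distributions of the shifted superpositions determine the whole joint law. Three counterexamples show that the characterization fails with finitely many shifts, with two non-ergodic components, or without joint stationarity. For two processes on the line, a bounded set of shifts suffices exactly when it is infinite. We also give the exact condition for the representation on a general space, and a converse to the superposition rule for a functional version of the $J$-function.
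\end{abstract}

\section{Introduction}

Many point patterns are pooled from several sources: the trees of different species in a forest, the spikes of neighboring neurons, or a signal together with spurious detections. The sources are usually modeled as independent, because the summary statistics of the pooled pattern can then be computed from those of its parts. \citet{BCG26}, extending \citet{BC24}, proved the general identity behind these computations: the Palm distribution of an independent superposition is a mixture, indexed by the source of the conditioning point. They also treated several conditioning points, for simple processes with product densities. In the stationary case, the first-order identity underlies the superposition rule for the $J$-function \citep{LB96} and the related indices of dependence of \citet{LB99}.

It is natural to ask whether the identity can hold for any reason other than independence. Its literal converse is false. \citet{Jacod75} found dependent Poisson processes with a Poisson sum, and \citet{HLS11} constructed jointly stationary examples by splitting a Poisson process deterministically. In the positive direction, \citet{JRR20} proved that ergodic equivariant splittings of a Poisson process have independent parts, provided that all Cartesian powers of the underlying transformation are ergodic. This assumption excludes translations of $\R^d$.

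In this work we show that the converse becomes true once the sources are allowed to move slightly. For any number of jointly stationary processes, at most one of them non-ergodic, mutual independence is equivalent to the validity of the mixture representation under small relative shifts. This follows from an identification theorem that covers every form of dependence: given the ergodic marginals, the unlabeled shifted superpositions determine the labeled joint law. We then show by counterexamples that the assumptions cannot be dropped.

Shifting one pattern against another is the idea of the independence test of \citet{LS82}; see \citet{MDGM21} for refinements and \citet{ZZ26} for a recent alternative. The statistics in those procedures use the type of each point, whereas here the types are discarded after shifting. Our problem also differs from the filtering problem of \citet{Fur67}, where the dependence structure is given and the realizations are to be recovered from their sum.

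\section{Superposition of dependent point processes}

\subsection{Background and notation}\label{sec:notation}

Let $\X$ be a Polish space and $\M$ the space of locally finite counting measures on $\X$. A point process $\Phi$ is a random element of $\M$, not necessarily simple. We write $\Phi(f)=\int f\,\dd\Phi$ and $\Lap_\Phi(f)=E[e^{-\Phi(f)}]$. The $k$-th factorial power of $\Phi$ is $\Phi^{(k)}$, and its mean measure is $M^{(k)}_\Phi$. When $M^{(k)}_\Phi$ is $\sigma$-finite, the reduced Palm versions $\Phi^!_{\ux}$, $\ux\in\X^k$, are defined by the Campbell--Little--Mecke formula
\begin{equation}\label{eq:clm}
E\int F\Big(\ux,\Phi-\sum_{j=1}^k\delta_{x_j}\Big)\Phi^{(k)}(\dd\ux)=\int E[F(\ux,\Phi^!_{\ux})]\,M^{(k)}_\Phi(\dd\ux),\qquad F\ge0.
\end{equation}
We refer to \citet{DVJ08} and \citet{Kal17} for this material.

On $\X=\R^d$, let $S_s$ move every atom by $s$, and put $f^s=f(\cdot+s)$, so that $(S_s\Phi)(f)=\Phi(f^s)$. A family $(\Phi_i)$ is \emph{jointly stationary} if $(S_s\Phi_i)\deq(\Phi_i)$ for all $s$. A stationary process is \emph{ergodic} if its law gives probability $0$ or $1$ to every translation-invariant set. As usual, \emph{stationary point processes are assumed to be almost surely (a.s.) nonempty, with finite intensity}. They then have infinitely many atoms a.s. Moreover, there is a unique law, that of $\Phi^!_o$, such that $S_x\Phi^!_o$ is a reduced Palm version at $x$. We call it the reduced Palm distribution at the origin.

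\subsection{The mixture representation without independence}

Let $\Phi_1,\ldots,\Phi_m$, $m\ge2$, be arbitrarily dependent point processes on $\X$ with $\sigma$-finite mean measures. Let $\tilde\Phi_1,\ldots,\tilde\Phi_m$ be independent with $\tilde\Phi_i\deq\Phi_i$, and set $\Phi=\sum_i\Phi_i$ and $\tilde\Phi=\sum_i\tilde\Phi_i$. For an allocation $\ua\in\{1,\ldots,m\}^k$, let $\ux_{[i]}=(x_j:a_j=i)$ have length $n_i$, and define
\[
M_{\ua}(\dd\ux)=\prod_{i:\,n_i>0}M^{(n_i)}_{\Phi_i}(\dd\ux_{[i]}),\qquad \tilde M^{(k)}=\sum_{\ua}M_{\ua}.
\]
We say that the \emph{mixture representation of order $k$} holds if, for $M^{(k)}_\Phi$-almost all $\ux$,
\begin{equation}\label{eq:mix}
\Phi^!_{\ux}\deq\sum_{i=1}^m(\tilde\Phi_i)^!_{\ux_{[i]}}\quad\text{with probability }\ \frac{\dd M_{\ua}}{\dd\tilde M^{(k)}}(\ux).
\end{equation}
The summands are independent, and the $i$-th one is $\tilde\Phi_i$ if $n_i=0$. The definition includes the conditions that make both sides meaningful: $M_\Phi^{(k)}$ and all $M^{(r)}_{\Phi_i}$, $r\le k$, are $\sigma$-finite, and $M^{(k)}_\Phi\ll\tilde M^{(k)}$. These are automatic for $k=1$.

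\begin{proposition}\label{prop:sub}
The mixture representation of order $1$ holds if and only if $\Phi\deq\tilde\Phi$. In that case it holds at every order $k$ for which the $M^{(r)}_{\Phi_i}$, $r\le k$, are $\sigma$-finite. Conversely, if it holds at some order $k\geq2$, and two of the components each have at least $k$ atoms a.s., then $\Phi\deq\tilde\Phi$.
\end{proposition}

The proof is elementary and is given in Section~\ref{sec:S1}. For independent components, the proposition gives Theorems 1 and 2 of \citet{BCG26}, the latter without simplicity or densities. The condition on the number of atoms cannot be omitted: if $\Phi_i=\epsilon_i\delta_{y_i}$, $i=1,2$, with $y_1\ne y_2$ and dependent Bernoulli variables $\epsilon_i$, then the representation holds at order $2$ but not at order $1$.

For random variables, the property $\Phi\deq\tilde\Phi$ is called sub-independence \citep{Ham13}. It restricts the joint Laplace functional $E[\exp\{-\sum_i\Phi_i(f_i)\}]$ only on the diagonal $f_1=\cdots=f_m$, and so it is much weaker than independence.

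\subsection{Palm distributions of shifted superpositions}

Now let $\X=\R^d$. For $t=(t_1,\ldots,t_{m-1})\in\R^{d(m-1)}$, consider the shifted superposition
\[
\Phi^t=S_{t_1}\Phi_1+\cdots+S_{t_{m-1}}\Phi_{m-1}+\Phi_m .
\]
If the $\Phi_i$'s are stationary, the right-hand side of \eqref{eq:mix} is the same for every $\Phi^t$. We call $T\subset\R^{d(m-1)}$ a \emph{set of uniqueness} if no nonzero real-analytic function on $\R^{d(m-1)}$ vanishes on $T$. Examples are any ball, however small, any set of positive Lebesgue measure, and the countable set $\{1/n:n\ge1\}^{d(m-1)}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Phi_1,\ldots,\Phi_m$ be jointly stationary point processes on $\R^d$, and suppose that each of $\Phi_1,\ldots,\Phi_{m-1}$ is ergodic. For any set of uniqueness $T$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Phi_1,\ldots,\Phi_m$ are mutually independent.
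\item[(ii)] For every $t\in T$, the mixture representation of order $1$ holds for $\Phi^t$.
\item[(iii)] For every $t\in T$, the mixture representation of some order $k\ge1$ holds for $\Phi^t$.
\item[(iv)] The law of $(\Phi^t)^!_o$ is the same for all $t\in T$.
\end{itemize}
\end{theorem}

The implication from (i) to (ii) is the result of \citet{BCG26}. The new part is that each of the other conditions implies (i). Thus dependent sources may satisfy the representation in one relative position, but some arbitrarily small displacement destroys it. Condition (iv) does not refer to the laws of the components at all. The family need not be jointly ergodic, and the components may be periodic or quasi-periodic.

Theorem~\ref{thm:main} is a consequence of a result in which independence plays no special role.

\begin{theorem}\label{thm:ident}
Let $(\Phi_1,\ldots,\Phi_m)$ and $(\Psi_1,\ldots,\Psi_m)$ be two jointly stationary families on $\R^d$. Suppose that, for each $i<m$, the processes $\Phi_i$ and $\Psi_i$ have the same ergodic law. If $(\Phi^t)^!_o\deq(\Psi^t)^!_o$ for all $t$ in a set of uniqueness, then
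\[
(\Phi_1,\ldots,\Phi_m)\deq(\Psi_1,\ldots,\Psi_m).
\]
\end{theorem}

Some information on the marginals is needed, since independent Poisson pairs with intensities $(1,2)$ and $(2,1)$ have the same shifted superpositions in law.

Both theorems are proved in the Appendix. The mechanism is easiest to see for a pair with finite range of dependence. For compactly supported $f,g\geq0$ and large $|t|$,
\[
\Lap_{\Phi^t}(f^{-t}+g)=E\big[e^{-\Phi_1(f)-\Phi_2(g)}\big]\,\Lap_{\Phi_1}(g)\,\Lap_{\Phi_2}(f),
\]
so large shifts reveal the joint Laplace functional off the diagonal. Analytic continuation leads from small shifts to large ones. Without mixing, the two distant factors do not decouple: they leave random almost periodic weights inside the expectation. The main step of the proof removes these weights using only functions of the superposition.

\section{Summary statistics and corrupted processes}

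For a stationary process $\Phi$ and a bounded measurable $f\ge0$ with bounded support, define
\[
J_\Phi(f)=\Lap_{\Phi^!_o}(f)/\Lap_\Phi(f).
\]
The $J$-function of \citet{LB96} is the limit obtained from $f=c1_{B(o,r)}$ as $c\to\infty$. For an independent superposition it is the intensity-weighted average of the $J$-functions of the components. In functional form, this rule has a converse.

\begin{corollary}\label{cor:J}
In the setting of Theorem~\ref{thm:main}, let $\rho_i$ be the intensity of $\Phi_i$ and $\rho=\sum_i\rho_i$. The components are mutually independent if and only if
\begin{equation}\label{eq:J}
J_{\Phi^t}(f)=\sum_{i=1}^m\frac{\rho_i}{\rho}J_{\Phi_i}(f)\qquad\text{for all $f$ and all }t\in T.
\end{equation}
\end{corollary}

See Section~\ref{sec:S1} for the proof. As a second application, let a stationary signal $\Phi_2$, with unknown and possibly non-ergodic law, be corrupted by homogeneous Poisson noise $\Phi_1$ of known intensity. Assume only that the pair is jointly stationary. By Theorem~\ref{thm:ident}, the Palm distributions of the corrupted process under small displacements of the noise identify both the law of the signal and its dependence on the noise.

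\section{Necessity of the assumptions}

One might hope to prove Theorem~\ref{thm:main} with finitely many shifts, without ergodicity, or for arbitrary couplings of stationary processes. All three statements are false.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$. Each of the following is satisfied by some pair $(\Phi_1,\Phi_2)$ of dependent stationary point processes on $\R^d$.
\begin{itemize}
\item[(a)] For a prescribed finite set $T\subset\R^d$, the pair is jointly stationary with finite range of dependence, both components are Poisson with intensity $1$, and $\Phi^t$ is Poisson with intensity $2$ for all $t\in T$.
\item[(b)] The pair is jointly stationary, both components are mixed Poisson, and $\Phi^t\deq\tilde\Phi$ for all $t\in\R^d$.
\item[(c)] Both components are ergodic, and $\Phi^t\deq\tilde\Phi$ for all $t\in\R^d$.
\end{itemize}
In each case the mixture representations of all orders hold at the indicated shifts.
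\end{theorem}

The constructions are in Section~\ref{sec:S2}, and adding independent Poisson components gives examples for every $m>2$. Part (a) extends the phenomenon of \citet{Jacod75} from one relative position to any finite number of them. Part (b) transfers a standard example of sub-independence to point processes. By Theorem~\ref{thm:main}, the pair in (c) is not jointly stationary.

A bounded infinite subset of $\R$ has an accumulation point, and is therefore a set of uniqueness. Theorems~\ref{thm:main} and~\ref{thm:sharp}(a) thus give an exact answer on the line.

\begin{corollary}\label{cor:line}
Let $d=1$, $m=2$, and let $T\subset\R$ be bounded. Condition (ii) of Theorem~\ref{thm:main} implies independence for all jointly stationary pairs with $\Phi_1$ ergodic if and only if $T$ is infinite.
\end{corollary}

\section{Discussion}

For a single superposition, the mixture representation expresses sub-independence. Its stability under small shifts expresses independence. In particular, agreement of a pooled pattern with an independent superposition model does not by itself establish that the sources are independent.

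Our results concern population quantities. Forming $\Phi^t$ in practice requires labeled data or control over the relative position of the sources, and we do not give a test or rates of estimation. We also leave two questions open. The first is to describe exactly the sets $T$ that suffice, beyond the case of Corollary~\ref{cor:line}. The second is to classify the couplings that satisfy the representation at all shifts when several components are non-ergodic.

\section*{Appendix}

Throughout, $C_c^+$ is the set of nonnegative continuous functions on $\R^d$ with compact support. The maps $\mu\mapsto e^{-\mu(f)}$, $f\in C_c^+$, are closed under products and generate the $\sigma$-algebra of $\M$. Hence they determine finite signed measures on $\M$, and their span is dense in $L^2$ of any law.

\subsection*{Two preliminary lemmas}

The first lemma is a form of the standard inversion of Campbell measures.

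\begin{lemma}\label{lem:palm}
Let $P$ and $Q$ be point process laws on $\X$ with $\sigma$-finite factorial moment measures $M_P^{(k)}=hM_Q^{(k)}$ and $M_Q^{(k)}$. Suppose that their reduced Palm distributions of order $k$ agree $M_P^{(k)}$-almost everywhere. Then $P=pQ$ on $\{\mu:\mu(\X)\ge k\}$ for a measurable function $p$, and $p(\mu)=h(\ux)$ for $Q(\dd\mu)\mu^{(k)}(\dd\ux)$-almost all $(\mu,\ux)$. In particular, the law of a stationary point process is determined by its reduced Palm distribution at the origin.
\end{lemma}

\begin{proof}
Put $\mathcal C_P(\dd\mu,\dd\ux)=P(\dd\mu)\mu^{(k)}(\dd\ux)$, and likewise for $Q$. By \eqref{eq:clm}, $\mathcal C_P=h\,\mathcal C_Q$. Choose $w>0$ integrable for both moment measures. Then $0<\mu^{(k)}(w)<\infty$ for $(P+Q)$-almost all $\mu$ with $\mu(\X)\ge k$. For a measurable set $L$ of such configurations, integrating $1_L(\mu)w(\ux)/\mu^{(k)}(w)$ gives
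\[
P(L)=\int_Lp\,\dd Q,\qquad p(\mu)=\mu^{(k)}(wh)/\mu^{(k)}(w).
\]
Hence also $\mathcal C_P=p\,\mathcal C_Q$, and $p=h$ almost everywhere because $\mathcal C_Q$ is $\sigma$-finite. In the stationary case take $k=1$. Then $h$ is constant and both laws are carried by nonempty configurations, so $P=hQ$ and $h=1$.
\end{proof}

\begin{lemma}\label{lem:analytic}
For each $g\in C_c^+$ there are integrable functions $f_n\ge0$ with the following property. For any stationary $\Phi_1,\ldots,\Phi_m$ on a common probability space, the maps $t\mapsto\Lap_{\Phi^t}(f_n)$ are real-analytic on $\R^{d(m-1)}$ and converge pointwise to $t\mapsto\Lap_{\Phi^t}(g)$.
\end{lemma}

\begin{proof}
Let $\kappa(z)=\pi^{-d}\prod_{j=1}^d(1+z_j^2)^{-1}$. For real numbers $x,y$,
\[
\left|\frac{1+(x+\ii y)^2}{1+x^2}-1\right|\le|y|+y^2 .
\]
So there is $\delta>0$ such that $\kappa$ is holomorphic on $\{\max_j|\operatorname{Im}z_j|<\delta\}$ and satisfies $|\kappa(z)-\kappa(\operatorname{Re}z)|\le\kappa(\operatorname{Re}z)/2$ there. The function
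\[
f_n(z)=\int_{\R^d} g(v)\,n^d\kappa(n(z-v))\,\dd v
\]
is then holomorphic, with nonnegative real part, on the tube $\{\max_j|\operatorname{Im}z_j|<\delta/n\}$. For $z$ in a compact subset of the tube and $x\in\R^d$, the modulus $|f_n(x+z)|$ is at most a constant times $\kappa(x)$.

Since $E[\Phi_i(\kappa)]<\infty$, the map $z\mapsto\Phi_i(f_n^z)$ is a.s. holomorphic on the tube, with nonnegative real part. Thus $\exp\{-\sum_{i<m}\Phi_i(f_n^{z_i})-\Phi_m(f_n)\}$ is holomorphic and bounded by $1$, and so is its expectation. Finally, $|\Lap_{\Phi^t}(f_n)-\Lap_{\Phi^t}(g)|\le\rho\int|f_n-g|\to0$, where $\rho$ is the total intensity.
\end{proof}

\subsection*{Tools from ergodic theory}

Let $\lambda$ be a probability on $\M^m$ that is invariant under simultaneous translations. It need not be ergodic. The operators $U_s\xi=\xi\circ S_s$ form a strongly continuous unitary group on the complex space $L^2=L^2(\lambda)$. An eigenfunction with eigenvalue $\chi\in\R^d$ satisfies $U_s\psi=e^{\ii\chi\cdot s}\psi$ for all $s$. The spectral measure $\sigma_\xi$ is defined by $\langle U_s\xi,\xi\rangle=\int e^{\ii\chi\cdot s}\sigma_\xi(\dd\chi)$. We write $\Av_s$ for the limit of the averages over $s\in[-n,n]^d$, taken in norm for $L^2$-valued functions. We use the following classical facts.

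\begin{itemize}
\item[(F1)] \emph{Mean ergodic theorem.} $\Av_s e^{-\ii\chi\cdot s}U_s\xi$ is the orthogonal projection of $\xi$ on the eigenspace of $\chi$.

\item[(F2)] \emph{Kronecker decomposition.} Write $\xi=\xi_0+\xi_1$, where $\xi_0$ is the orthogonal sum of these projections. Then $\sigma_{\xi_0}$ is purely atomic and $\sigma_{\xi_1}$ has no atoms. By Wiener's lemma, $\Av_s|\langle U_s\xi_1,\xi_1\rangle|=0$. The map $\xi\mapsto\xi_0$ is the conditional expectation given the $\sigma$-algebra generated by the eigenfunctions. Indeed, bounded eigenfunctions are dense in each eigenspace, and they span a unital algebra closed under conjugation.

\item[(F3)] \emph{Van der Corput's lemma.} Let $s\mapsto y_s\in L^2$ be bounded and continuous. If $\gamma(r)=\Av_s\langle y_{s+r},y_s\rangle$ exists for all $r$ and $\Av_r|\gamma(r)|=0$, then $\Av_sy_s=0$.

\item[(F4)] \emph{Bohr's uniqueness theorem.} Call a scalar or $L^2$-valued function of $s$ almost periodic if it is a uniform limit of finite sums $\sum_jv_je^{\ii\chi_j\cdot s}$. If $c$ is scalar and almost periodic, and $\Av_se^{\ii\chi\cdot s}c(s)=0$ for all $\chi$, then $c\equiv0$.
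\end{itemize}

A point process $A:\M^m\to\M$ is \emph{equivariant} if $A\circ S_s=S_sA$. The $A$-measurable functions then form a closed invariant subspace of $L^2$. By (F1), if $\xi$ is $A$-measurable, so are its projections on the eigenspaces, and so are $\xi_0$ and $\xi_1$. If $A$ is also ergodic, (F1) gives, for bounded $A$-measurable $\alpha$ and any bounded $\beta$,
\begin{equation}\label{eq:erg}
\Av_sE[\alpha\,U_{-s}\beta]=\Av_sE[U_s\alpha\,U_{-s}\beta]=E[\alpha]E[\beta].
\end{equation}

\subsection*{Separating one ergodic component}

The next proposition is the core of the argument. Its Step 2 uses the principle of \citet{Fur77} that eigenfunctions control averages along three-term progressions, with the usual van der Corput proof \citep[Chapter 7]{EW11}.

\begin{proposition}\label{prop:key}
Let $A$ and $B$ be equivariant point processes on $(\M^m,\lambda)$, with $A$ ergodic. Let $H$ be a bounded real random variable such that
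\begin{equation}\label{eq:hyp}
E[H\,F(A+S_{-s}B)]=0
\end{equation}
for all $s\in\R^d$ and all bounded measurable $F$. Then $E[H\,G(A,B)]=0$ for all bounded measurable $G$.
\end{proposition}

\begin{proof}
Fix $f,g\in C_c^+$ and set
\[
\xi=e^{-A(f)},\qquad\eta=e^{-B(f)},\qquad\zeta=e^{-A(g)},\qquad\omega=e^{-B(g)} .
\]
By the monotone class theorem, it suffices to show that $E[H\xi\omega]=0$. By (F2), the variables $\xi_0,\eta_0,\zeta_0$ take values in $(0,1]$ a.s. Put $Z_s=A+S_{-s}B$ and
\[
Y_s=e^{-Z_s(f)}=\xi\,U_{-s}\eta,\qquad R_s=\xi_0\,U_{-s}\eta_0 .
\]
All translates $U_rY_s$ are functions of $Z_s$, and so is $U_se^{-Z_s(g)}=\omega\,U_s\zeta$.

\medskip
\emph{Step 1: on average over $s$, the variable $R_s$ is approximated by functions of $Z_s$.}
For a trigonometric polynomial $q(\chi)=\sum_jc_je^{\ii\chi\cdot r_j}$, put $q(U)=\sum_jc_jU_{r_j}$. Let $\alpha,\beta$ be bounded, with $\alpha$ being $A$-measurable. Expanding the square and applying \eqref{eq:erg} to each term gives
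\begin{equation}\label{eq:conv}
\begin{aligned}
\Av_s\|q(U)(\alpha\,U_{-s}\beta)\|_2^2
&=\sum_{j,l}c_j\bar c_l\langle U_{r_j-r_l}\alpha,\alpha\rangle\langle U_{r_j-r_l}\beta,\beta\rangle\\
&=\int|q|^2\,\dd(\sigma_\alpha*\sigma_\beta).
\end{aligned}
\end{equation}
Now decompose
\[
q(U)Y_s-R_s=(q-1)(U)(\xi_0U_{-s}\eta_0)+q(U)(\xi_1U_{-s}\eta)+q(U)(\xi_0U_{-s}\eta_1).
\]
The measure $\sigma_{\xi_0}*\sigma_{\eta_0}$ is carried by a countable set $D$. The measures $\sigma_{\xi_1}*\sigma_\eta$ and $\sigma_{\xi_0}*\sigma_{\eta_1}$ have no atoms, so they vanish on $D$. By uniqueness of Fourier transforms, trigonometric polynomials are dense in $L^2$ of any finite measure on $\R^d$. Let $q$ approximate $1_D$ in $L^2$ of the sum of these three measures. By \eqref{eq:conv}, for each $\delta>0$ we obtain $q$ such that
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\frac1{(2n)^d}\int_{[-n,n]^d}\|q(U)Y_s-R_s\|_2^2\,\dd s\le\delta^2 .
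\end{equation}

Fix $\varepsilon>0$ and let $\phi(z)=1/\max(\operatorname{Re}z,\varepsilon)$, which is bounded and $\varepsilon^{-2}$-Lipschitz on $\mathbb C$. Define
\[
c(s)=E\big[H\xi\omega\,\phi(R_s)\,U_s\zeta\,U_{-s}\eta\big].
\]
The product $Y_s\,(\omega U_s\zeta)\,\phi(q(U)Y_s)$ is a bounded function of $Z_s$, so it is orthogonal to $H$ by \eqref{eq:hyp}. Therefore $|c(s)|\le\|H\|_\infty\varepsilon^{-2}\|q(U)Y_s-R_s\|_2$. As $\delta$ in \eqref{eq:approx} is arbitrary,
\begin{equation}\label{eq:czero}
\Av_s|c(s)|=0 .
\end{equation}

\medskip
\emph{Step 2: the distant factors can be replaced by their almost periodic parts.}
Let
\[
c_0(s)=E\big[H\xi\omega\,\phi(R_s)\,U_s\zeta_0\,U_{-s}\eta_0\big],\qquad V_s=H\xi\omega\,\phi(R_s).
\]
Let $(\chi_j)$ list the eigenvalues occurring in $\eta_0$ or $\zeta_0$. By their orthogonal expansions, $U_{-s}\eta_0$ and $U_s\zeta_0$ are continuous $L^2$-valued functions on a countable product of circles, evaluated at $(e^{\ii\chi_j\cdot s})_j$. The map $v\mapsto H\xi\omega\,\phi(\xi_0v)$ is continuous from $L^2$ to $L^2$. The functional $(v,v')\mapsto E[H\xi\omega\,\phi(\xi_0v)vv']$ is continuous on $L^2\times L^2$, because $\phi$ is bounded and continuous. The Stone--Weierstrass theorem now shows that $s\mapsto V_s$ and $c_0$ are almost periodic.

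We have
\begin{equation}\label{eq:diff}
c(s)-c_0(s)=E\big[V_s\,(U_s\zeta_1\,U_{-s}\eta+U_s\zeta_0\,U_{-s}\eta_1)\big].
\end{equation}
Let $(\alpha,\beta)$ be $(\zeta_1,\eta)$ or $(\zeta_0,\eta_1)$, and put $y_s=e^{\ii\chi\cdot s}U_s\alpha\,U_{-s}\beta$ for any $\chi\in\R^d$. By \eqref{eq:erg},
\[
\Av_s\langle y_{s+r},y_s\rangle=e^{\ii\chi\cdot r}\langle U_r\alpha,\alpha\rangle\langle U_{-r}\beta,\beta\rangle .
\]
By (F2), the modulus of this expression has average zero in $r$. Hence $\Av_sy_s=0$ by (F3). Approximating $V_s$ uniformly by trigonometric polynomials in \eqref{eq:diff}, we get $\Av_se^{\ii\chi\cdot s}\{c(s)-c_0(s)\}=0$ for all $\chi$. Together with \eqref{eq:czero} and (F4), this gives $c_0\equiv0$.

\medskip
\emph{Step 3: removal of the weights.}
As $\varepsilon\downarrow0$, the product $\phi(R_s)U_{-s}\eta_0$ increases to $1/\xi_0$. Since $\xi_0$ is a conditional expectation of $\xi$, we have $E[\xi/\xi_0]=1$. Dominated convergence in $c_0(s)=0$ yields
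\begin{equation}\label{eq:weighted}
E\big[H(\xi/\xi_0)\,e^{-B(g)}\,U_s\zeta_0\big]=0,\qquad s\in\R^d .
\end{equation}

Let $\psi$ be a nonzero $A$-measurable eigenfunction, with eigenvalue $\chi$. As $A$ is ergodic, we may normalize it so that $|\psi|=1$, and it spans the $A$-measurable part of its eigenspace. By (F1),
\[
\Av_se^{-\ii\chi\cdot s}U_s\zeta_0=a(g)\psi,\qquad a(g)=E\big[e^{-A(g)}\bar\psi\big].
\]
The averages are bounded by $1$ and converge in probability, so we may pass to the limit in \eqref{eq:weighted}. Thus, for every $g\in C_c^+$,
\[
a(g)b(g)=0,\qquad b(g)=E\big[H(\xi/\xi_0)e^{-B(g)}\psi\big].
\]
The variables $e^{-A(g)}$ span a dense subspace of the $A$-measurable functions, so $a(g_*)\ne0$ for some $g_*\in C_c^+$. Given $g$, put $g_r=(1-r)g+rg_*$. The function $r\mapsto a(g_r)$ is continuous on $[0,1]$, is nonzero at $1$, and extends holomorphically to $0<\operatorname{Re}r<1$. Its zeros in $(0,1)$ are therefore isolated. Hence $b(g_r)=0$ along a sequence $r\downarrow0$, and $b(g)=0$ by dominated convergence.

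So the integrable variable $H(\xi/\xi_0)\omega$ has zero expectation against every $A$-measurable eigenfunction. These eigenfunctions are bounded, include the constants, and are closed under products and conjugation. By the monotone class theorem, the same holds against every bounded function measurable with respect to the $\sigma$-algebra they generate. One such function is $\xi_0$, and we conclude that $E[H\xi\omega]=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:ident}}

By Lemma~\ref{lem:palm}, $\Phi^t\deq\Psi^t$ on a set of uniqueness. For $g\in C_c^+$ and $f_n$ as in Lemma~\ref{lem:analytic}, the analytic function $t\mapsto\Lap_{\Phi^t}(f_n)-\Lap_{\Psi^t}(f_n)$ therefore vanishes identically. Letting $n\to\infty$ shows that $\Phi^t\deq\Psi^t$ for all $t$.

Let $P$ and $P'$ be the two joint laws on $\M^m$. Put $\lambda=(P+P')/2$ and $H=\dd(P-P')/\dd\lambda$, so that $|H|\le2$. Denote the coordinate processes by $N_1,\ldots,N_m$. For $i<m$, the law of $N_i$ under $\lambda$ is the common marginal of $P$ and $P'$, and so it is ergodic. We claim that, for $j=1,\ldots,m$,
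\begin{equation}\label{eq:induction}
E_\lambda\Big[H\prod_{i<j}G_i(N_i)\;F\Big(\sum_{i\ge j}S_{t_i}N_i\Big)\Big]=0
\end{equation}
for all real bounded measurable $G_i,F$ and all $t_j,\ldots,t_m\in\R^d$.

For $j=1$ this is the equality in law just proved, since a common translation by $t_m$ can be absorbed in $F$. Suppose it holds for some $j<m$. Apply Proposition~\ref{prop:key} with $A=N_j$, with $B=\sum_{i>j}S_{t_i}N_i$, and with $H\prod_{i<j}G_i(N_i)$ in place of $H$. Its hypothesis is an instance of \eqref{eq:induction}, and its conclusion gives \eqref{eq:induction} for $j+1$. For $j=m$, the claim says that $P$ and $P'$ agree on product sets. Hence $P=P'$. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:sub} shows that (i) implies (ii), and (ii) trivially implies (iii). Each $S_{t_i}\Phi_i$ has the law of $\Phi_i$, and all components have infinitely many atoms. So under (iii), Proposition~\ref{prop:sub} gives $\Phi^t\deq\tilde\Phi$ for all $t\in T$, and (iv) follows.

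Assume (iv). By Lemma~\ref{lem:palm}, the law of $\Phi^t$ is constant on $T$. By Lemma~\ref{lem:analytic}, it is constant on $\R^{d(m-1)}$. For $g\in C_c^+$, the quantity
\[
\Lap_{\Phi^t}(g)=E\Big[e^{-\Phi_m(g)}\prod_{i<m}U_{t_i}e^{-\Phi_i(g)}\Big]
\]
therefore does not depend on $t$. Average it successively over $t_1,\ldots,t_{m-1}$. By (F1) and the ergodicity of $\Phi_i$, the $i$-th averaging replaces $U_{t_i}e^{-\Phi_i(g)}$ by the constant $\Lap_{\Phi_i}(g)$. Thus $\Lap_{\Phi^t}(g)=\prod_{i\le m}\Lap_{\Phi_i}(g)$ for all $t$. The families $(\Phi_i)$ and $(\tilde\Phi_i)$ now have the same marginals and the same shifted superpositions in law, and Theorem~\ref{thm:ident} gives (i). \qed

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\LARGE Supplementary Material
\end{center}

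\section{Proofs of Proposition~\ref{prop:sub} and Corollary~\ref{cor:J}}\label{sec:S1}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Sorting $k$-tuples of distinct atoms according to their sources gives
\[
\tilde\Phi^{(k)}(\dd\ux)=\sum_{\ua}\prod_{i:\,n_i>0}\tilde\Phi_i^{(n_i)}(\dd\ux_{[i]}).
\]
By independence and Tonelli's theorem, we may apply \eqref{eq:clm} to one component at a time. For $F\geq0$ this yields
\[
E\int F\Big(\ux,\tilde\Phi-\sum_j\delta_{x_j}\Big)\tilde\Phi^{(k)}(\dd\ux)
=\sum_{\ua}\int E\Big[F\Big(\ux,\sum_i(\tilde\Phi_i)^!_{\ux_{[i]}}\Big)\Big]M_{\ua}(\dd\ux).
\]
Hence $M^{(k)}_{\tilde\Phi}=\tilde M^{(k)}$, and the mixture in \eqref{eq:mix} is the reduced Palm distribution of $\tilde\Phi$. This proves the representation whenever $\Phi\deq\tilde\Phi$.

Conversely, suppose the representation holds at order $k$. Then Lemma~\ref{lem:palm} applies to the laws $P$ of $\Phi$ and $Q$ of $\tilde\Phi$. If $k=1$, then $h=1$. So $P$ and $Q$ agree on nonempty configurations, and therefore everywhere.

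Now let $k\ge2$, and suppose that $\Phi_1$ and $\Phi_2$ each have at least $k$ atoms a.s. Both laws are carried by $\{\mu(\X)\ge k\}$, so $P=pQ$. Since $\tilde\Phi_i^{(k)}\le\tilde\Phi^{(k)}$, Lemma~\ref{lem:palm} gives, with $w$ as in its proof,
\[
p(\tilde\Phi)=\tilde\Phi_i^{(k)}(wh)\big/\tilde\Phi_i^{(k)}(w)\quad\text{a.s.},\qquad i=1,2.
\]
Thus $p(\tilde\Phi)$ is a function of $\tilde\Phi_1$ and also a function of $\tilde\Phi_2$. By independence it is a.s. constant, and so $P=Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:J}]
Under independence, take Laplace functionals in \eqref{eq:mix} with $k=1$ and divide by $\prod_i\Lap_{\Phi_i}(f)$. This gives \eqref{eq:J}. For the converse, let $\Psi$ be any stationary process, with intensity $\rho_\Psi$. By \eqref{eq:clm} and the identity $\Lap_\Psi(rf^x)=\Lap_\Psi(rf)$,
\[
-\frac{\dd}{\dd r}\log\Lap_\Psi(rf)=\rho_\Psi\int f(x)e^{-rf(x)}J_\Psi(rf^x)\,\dd x .
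\]
Apply this to $\Phi^t$ and to each $\Phi_i$, and integrate over $r\in[0,1]$. By \eqref{eq:J}, $\Lap_{\Phi^t}=\prod_i\Lap_{\Phi_i}$ for $t\in T$. So condition (iv) of Theorem~\ref{thm:main} holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}: the three counterexamples}\label{sec:S2}

For measurable $u,v:\R^d\to(-1,0]$ with bounded support, the generating functional of a pair is
\[
G(u,v)=E\Big[\prod_{x\in\Phi_1}\{1+u(x)\}\prod_{y\in\Phi_2}\{1+v(y)\}\Big].
\]
The generating functional of $\Phi^t$ is $u\mapsto G(u^t,u)$, and independence would imply $G(u,v)=G(u,0)G(0,v)$.

Let $W,W'$ be cubes, with uniform probability measures $\nu,\nu'$. Consider a functional of the form
\begin{equation}\label{eq:janossy}
\sum_{p,q\ge0}\int h_{pq}(\ux,\underline y)\prod_{j=1}^p\{1+u(x_j)\}\prod_{l=1}^q\{1+v(y_l)\}\,\nu^{\otimes p}(\dd\ux)\,(\nu')^{\otimes q}(\dd\underline y).
\end{equation}
Suppose that all kernels $h_{pq}$ are nonnegative and that the value at $u=v=0$ is $1$. Then the kernels define a probability on the disjoint union of the sets $W^p\times(W')^q$, and \eqref{eq:janossy} is the generating functional of a pair of finite point processes.

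Put $C=[0,1]^d$ and $\ell(u)=\int_Cu$. We detect dependence with the functions
\[
u_*=-\tfrac12\,1_{[-1,2]^d},\qquad v_*=-\tfrac14\,1_C .
\]
For all $x$ we have $-1/4\le\ell(v_*^x)\le0$. Moreover $\ell(v_*^x)\ne0$ exactly when $x\in(-1,1)^d$, and in that case $\ell(u_*^x)=-1/2$.

In all three examples the components have locally finite moment measures of every order. The last assertion of the theorem therefore follows from Proposition~\ref{prop:sub}.

\subsection{Finitely many shifts}

Let $W=W'$ be a cube containing $C$ and all $C+t$, $t\in T$. Define
\[
\Delta(u,v)=\ell(u)\ell(v)\prod_{t\in T}\{\ell(u)-\ell(v^t)\},\qquad
G_0(u,v)=\exp\Big\{\int_W(u+v)\Big\}+\varepsilon\Delta(u,v).
\]
The exponential has the form \eqref{eq:janossy} with strictly positive constant kernels. The functional $\Delta$ has that form with finitely many nonzero kernels, all bounded. Since $G_0(0,0)=1$, for small $\varepsilon>0$ the functional $G_0$ generates a pair of finite processes in $W$.

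Take a unit-rate Poisson process, and let $\Xi$ consist of those points $y$ for which $W+y$ is disjoint from $W+y'$ for every other point $y'$. In each $W+y$, $y\in\Xi$, place an independent translated copy of the pair generated by $G_0$. Outside these cubes, use two further independent unit-rate Poisson processes. The resulting pair is jointly stationary. It has finite range of dependence, because it is obtained from independently marked Poisson processes by a rule of bounded range. Conditioning on $\Xi$ gives
\[
G(u,v)=e^{\int(u+v)}\,E\prod_{y\in\Xi}\Big\{1+\varepsilon\Delta(u^y,v^y)\,e^{-\int_W(u^y+v^y)}\Big\},
\]
where every factor is positive, being a ratio of positive generating functionals.

Since $\Delta(u,0)=\Delta(0,v)=0$, both components are Poisson with intensity $1$. Since $\Delta(u^t,u)=0$ for every $u$ and every $t\in T$, the process $\Phi^t$ is Poisson with intensity $2$ for $t\in T$. Finally, $\Delta(u_*^y,v_*^y)$ has the strict sign $(-1)^{|T|}$ for $y\in(-1,1)^d$, and it vanishes elsewhere. As $\Xi$ meets $(-1,1)^d$ with positive probability, $G(u_*,v_*)\ne e^{\int(u_*+v_*)}$. So the pair is dependent, which proves (a).

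\subsection{Two non-ergodic components}

Let $(\Lambda_1,\Lambda_2)$ take each of the values $(1,1),(2,2),(3,3)$ with probability $1/9$, and each of $(1,2),(2,3),(3,1)$ with probability $2/9$. Both marginals are uniform on $\{1,2,3\}$, and $\Lambda_1+\Lambda_2$ has the same law as under independence. Given $(\Lambda_1,\Lambda_2)$, let $\Phi_1,\Phi_2$ be independent homogeneous Poisson processes with these intensities. For every $t$, the process $\Phi^t$ is mixed Poisson with intensity $\Lambda_1+\Lambda_2$, so $\Phi^t\deq\tilde\Phi$. By the law of large numbers, $\Lambda_i$ is a function of $\Phi_i$. Hence the components are dependent, which proves (b).

\subsection{Ergodic components without joint stationarity}

Here we couple $\Phi_1$ near $x$ with $\Phi_2$ near $-x$, in an antisymmetric way. For $n\in\mathbb Z^d$, let
\[
\Delta_n(u,v)=\int_{n+C}\ell(u^x)\,\ell(v^{-x})\,\{\ell(v^{-x})-\ell(u^x)\}\,\dd x,\qquad \Delta=\sum_n\Delta_n .
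\]
The functional $\Delta_n$ depends only on the values of $u$ on $n+[0,2]^d$ and of $v$ on $-n+[-1,1]^d$. Let $V,V'$ be independent and uniform on $C$. These two sets are contained, respectively, in
\[
W_n=n+V+[-2,2]^d,\qquad W_n'=-n+V'+[-2,2]^d .
\]
For a cube $W$, put $\Gamma_W(u)=(1-|W|^{-1}\int_Wu)^{-1}$. This is the generating functional of a cluster that consists of $p$ independent uniform points in $W$ with probability $2^{-p-1}$, $p\ge0$. We claim that, for a suitable constant $\varepsilon>0$ and for all $n,V,V'$,
\[
G_n(u,v)=\Gamma_{W_n}(u)\,\Gamma_{W_n'}(v)\,e^{\varepsilon\Delta_n(u,v)}
\]
is the generating functional of a pair of finite processes.

To see this, give an array of kernels in \eqref{eq:janossy}, on the cubes $W_n,W_n'$, the norm
\[
\|h\|=\sum_{p,q}2^{p+q}\sup|h_{pq}|.
\]
A product of functionals is represented by the array of summed tensor products of their kernels, and the norm is submultiplicative for this operation. For $x\in n+C$, each of $\ell(u^x)$ and $\ell(v^{-x})$ has an array of norm $K=1+2\cdot4^d$. Hence $\Delta_n$ has an array of norm at most $2K^3$. With $\varepsilon=(\log2)/(2K^3)$, the functional $e^{\varepsilon\Delta_n}-1$ has an array $h$ with $\|h\|\le1$. The resulting $(p,q)$ kernel of $G_n$ is
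\[
2^{-p-q-2}\Big\{1+\sum_{p'\le p,\ q'\le q}2^{p'+q'}h_{p'q'}(x_1,\ldots,x_{p'},y_1,\ldots,y_{q'})\Big\}\ge0 .
\]
Since $G_n(0,0)=1$, the claim follows.

Given $V,V'$, sample these pairs independently over $n$, and let $(\Phi_1,\Phi_2)$ be their sum. As $\Delta_n(u,0)=\Delta_n(0,v)=0$, each component consists of independent and identically distributed clusters, of mean size $1$, attached to a uniformly shifted copy of $\mathbb Z^d$. Each is therefore stationary, a.s. nonempty, and of intensity $1$. Each is also ergodic: a translation-invariant event does not depend on the uniform shift, and it is a shift-invariant event of the independent and identically distributed clusters.

Because $\Delta$ does not involve $V$ or $V'$,
\[
G(u,v)=G(u,0)\,G(0,v)\,e^{\varepsilon\Delta(u,v)} .
\]
In the integral over $\R^d$ that defines $\Delta(u^t,u)$, the substitution $x\mapsto-x-t$ exchanges $\ell(u^{x+t})$ and $\ell(u^{-x})$. It thus changes the sign of the integrand, and $\Delta(u^t,u)=0$. By stationarity of $\Phi_1$, we get $G(u^t,u)=G(u,0)G(0,u)$, that is, $\Phi^t\deq\tilde\Phi$ for all $t$. On the other hand, the integrand of $\Delta(u_*,v_*)$ is strictly positive on $(-1,1)^d$ and zero elsewhere. So the components are dependent, which proves (c). \qed

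\end{document}
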